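\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Optimal monogamy and polygamy relations for superpositions of generalized $W$-class states and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monogamy or polygamy inequality holds only for certain powers of an entanglement measure. We determine these powers for the Tsallis-$q$ and R\'enyi-$\alpha$ entanglement of superpositions of generalized $W$-class states and vacuum, under arbitrary partitions. The smallest monogamy exponent is obtained for all $\frac{5-\sqrt{13}}{2}\leqslant q\leqslant\frac{5+\sqrt{13}}{2}$ and $\alpha\geqslant\frac{\sqrt7-1}{2}$. It is always below $2$, and it is also the optimal exponent for arbitrary multiqubit states. For the Tsallis family we further find the best coefficient in the Hamming weight inequality. For the entanglement of assistance, the largest polygamy exponent is shown to be $\max\{1,1/q\}$ for every $q>0$, and $\max\{1,1/\alpha\}$ for $0<\alpha\leqslant2$. All proofs are analytic.
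\end{abstract}

\maketitle

\section{Introduction}

Entanglement cannot be shared freely among many parties. For a bipartite measure $\cE$ and its assisted version $\cE^a$, this fact is usually expressed by the monogamy and polygamy inequalities
\begin{equation*}
\cE^\beta(\rho_{A|BC})\geqslant\cE^\beta(\rho_{AB})+\cE^\beta(\rho_{AC}),\qquad
[\cE^a(\rho_{A|BC})]^\mu\leqslant[\cE^a(\rho_{AB})]^\mu+[\cE^a(\rho_{AC})]^\mu .
\end{equation*}
The first becomes stronger as $\beta>0$ decreases, and the second as $\mu>0$ increases.

For qubits, the concurrence is monogamous with $\beta=2$ \cite{CKW,OV}, and a dual relation holds for the concurrence of assistance \cite{GBS}. The Tsallis-$q$ entanglement (T$q$E) and the R\'enyi-$\alpha$ entanglement (R$\alpha$E) are monogamous with $\beta=1$ for $2\leqslant q\leqslant3$ and $\alpha\geqslant2$ \cite{KimT,KimR}, and with $\beta=2$ on larger parameter ranges \cite{Yuan,Luo,Song}. For the entanglement of formation, $q=\alpha=1$, the exponent $2$ \cite{Bai,Oliveira} was lowered to $\sqrt2$ in \cite{ZhuFei}. Very recently Dong {\it et al.} \cite{Dong} found its optimal value, about $1.3608$, by a computer-assisted proof.

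Monogamy of the squared concurrence fails in higher dimensions \cite{Ou}, but survives for generalized $W$-class states and their superpositions with the vacuum (GWV states) \cite{KimW,Choi}. For these states, relations with $\beta=2$ and $\mu=1$ were given by Shi and Chen \cite{Shi} in the Tsallis case and by Liang {\it et al.} \cite{Liang} in the R\'enyi case. Lai, Fei and Wang \cite{LFW} refined them with the Hamming weight method of \cite{KimH,Yang}. Further weighted relations, and extensions to the unified entropy, appear in \cite{Li,Shen,Zhou,Cao}. Such refinements take a known exponent as input and then estimate the function $(1+x)^t$.

In this paper we determine the optimal exponents themselves. The main tool is a criterion which reduces monogamy to the case of two equally entangled partners. It gives the smallest $\beta$ on the whole parameter range of \cite{LFW}. The answer was known for $q=\alpha=1$, where we give a proof without computer assistance, and for $2\leqslant q\leqslant3$ and $\alpha\geqslant2$. To our knowledge it is new for all other parameters. We then find the best Hamming weight coefficient for T$q$E, which even at $q=1$ goes beyond what the optimal exponent yields. Finally we obtain the largest $\mu$ for the assisted quantities T$q$EoA and R$\alpha$EoA, after correcting a formula for them that is used in \cite{LFW}.

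\section{Optimal monogamy and polygamy relations based on T$q$E and T$q$EoA for GWV states}

An $n$-qudit GWV state is a unit vector
\begin{equation}
\ket{\psi}=\sqrt v\,\ket{0\cdots0}+\sum_{i=1}^{d-1}\big(a_{1i}\ket{i0\cdots0}+\cdots+a_{ni}\ket{0\cdots0i}\big),\qquad 0\leqslant v\leqslant1 .
\end{equation}
Let $P,P_0,\dots,P_{r-1}$ be disjoint blocks of sites, $r\geqslant2$, which need not cover all sites. Put $Q=P_0\cdots P_{r-1}$, and let $\rho$ denote the reduced states. The weight of a block is the sum of $|a_{li}|^2$ over its sites $l$ and all $i$. We write $a$, $b_j$ and $b=\sum_jb_j$ for the weights of $P$, $P_j$ and $Q$.

Each block is supported on its vacuum $\ket0$ and one excited vector $\ket1$. Hence $\rho_{PP_0\cdots P_{r-1}}$ is an $(r+1)$-qubit state up to local isometries, and
\begin{equation}\label{rho}
\rho_{PQ}=\ket u\bra u+\sqrt v\big(\ket u\bra{00}+\ket{00}\bra u\big)+(1-a-b)\ket{00}\bra{00},\qquad \ket u=\sqrt a\ket{10}+\sqrt b\ket{01}.
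\end{equation}
Its squared concurrence is $C^2=4ab$ (see the proof of Lemma \ref{dec}). The same holds for $\rho_{PP_j}$ with $b_j$ in place of $b$.

A pure state of Schmidt rank at most two with $C^2=x$ has marginal eigenvalues $\lambda_\pm(x)=(1\pm\sqrt{1-x})/2$. Its Tsallis-$q$ entanglement is
\begin{equation}
g_q(x)=\frac{1-\lambda_+^q-\lambda_-^q}{q-1},\qquad q>0,
\end{equation}
where $q=1$ is understood as a limit. For a mixed state, the T$q$E $T_q$ and the T$q$EoA $T_q^a$ are the minimum and the maximum of the average of this quantity over pure state decompositions.

To treat both entropies together, let $F$ be continuous on $[0,1]$ and smooth on $(0,1]$, with $F(0)=0$ and $F'>0$. Put
\begin{equation}
D=x\frac{d}{dx},\qquad \eta=\frac{xF'}{F},\qquad m=-\frac{xF''}{F'} .
\end{equation}
We call $F$ a \emph{profile} if $m$ has a finite limit $m(0)<1$ at $0$. We denote by $\cE$ and $\cE^a$ the minimal and maximal averages of $F(C^2)$. Since $D\ln(xF')=1-m$, a profile satisfies $xF'\to0$ at $0$, and
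\begin{equation}\label{eta}
\eta(x)=\frac1{F(x)}\int_0^x(1-m)F'\,dt,\qquad D\eta=\eta(1-m-\eta).
\end{equation}
Thus $\eta(0)=1-m(0)$, and $\eta$ is strictly decreasing whenever $m$ is strictly increasing. This observation is used for $q=1$ in \cite{Dong}.

The second derivative of $C\mapsto F(C^2)$ is $2F'(1-2m)$, so this function is convex when $m\leqslant1/2$. Every two-qubit state has a decomposition whose members all have the concurrence of the state \cite{Wootters}, and multiqubit states obey $C^2(\rho_{P|Q})\geqslant\sum_jC^2(\rho_{PP_j})$ \cite{OV}. For $m\leqslant1/2$, Jensen's inequality therefore gives the standard relations
\begin{equation}\label{base}
\cE(\rho_{PP_j})=F(x_j),\qquad \cE(\rho_{P|Q})\geqslant F\Big(\sum_jx_j\Big),\qquad x_j=C^2(\rho_{PP_j}),
\end{equation}
for all multiqubit states, and hence for all GWV states. Any $x_0,x_1\geqslant0$ with $x_0+x_1\leqslant1$ are realized, with equality in (\ref{base}), by the $W$-class state
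\begin{equation}\label{ext}
\sqrt a\,\ket{100}+\sqrt{\frac{x_0}{4a}}\,\ket{010}+\sqrt{\frac{x_1}{4a}}\,\ket{001},\qquad a=\lambda_+(x_0+x_1),
\end{equation}
with any further parties in the vacuum. So $\cE^\beta$ is monogamous exactly when $F^\beta$ is superadditive.

Superadditivity of suitable functions can be reduced to the line $x+y=1$ \cite{Bruckner,Dong}. The following lemma reduces it to the diagonal $x=y$.

\begin{lemma}\label{diag}
Let $F$ be a profile such that $\eta+m\geqslant0$ and $D^2m<\kappa Dm$ on $(0,1]$, where $\kappa=1$ or $\kappa=3$.

$\mathrm{(a)}$ $\eta$ is a strictly convex function of $x^\kappa$.

$\mathrm{(b)}$ If $\beta\geqslant1$ and $F^\beta(2x)\geqslant2F^\beta(x)$ for $0\leqslant x\leqslant1/2$, then $F^\beta(x+y)>F^\beta(x)+F^\beta(y)$ whenever $0<x<y$ and $x+y\leqslant1$.
\end{lemma}

\begin{proof}
(a) The second derivative with respect to $x^\kappa$ is $(\kappa x^\kappa)^{-2}(D^2-\kappa D)$. Put $\delta=\eta+m-1\geqslant-1$. Then $D\eta=-\eta\delta$ and $D\delta=Dm-\eta\delta$, so
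\begin{equation*}
W:=\frac{D^2\eta-\kappa D\eta}{\eta}=\delta^2+(\kappa+\eta)\delta-Dm .
\end{equation*}
Differentiating once more gives
\begin{equation*}
DW+(2\delta+\eta)W=2\delta^2(\delta+\kappa)-(D^2m-\kappa Dm)>0 .
\end{equation*}
Since $D\ln(F/\eta^2)=2\delta+\eta$, the function $FW/\eta^2$ is strictly increasing. As $m$ has a finite limit at $0$, the mean value theorem gives a sequence $x_n\to0$ with $Dm(x_n)\to0$. Along it $FW/\eta^2\to0$. Hence $W>0$.

(b) Put $\phi=F^\beta$ and $\ell=x\phi''/\phi'=(\beta-1)\eta-m$. By (a) and the hypothesis on $m$, the function $\ell$ is strictly convex in $x^\kappa$.

Consider $\Delta(x,y)=\phi(x+y)-\phi(x)-\phi(y)$ on the triangle $0\leqslant x\leqslant y$, $x+y\leqslant1$. It is nonnegative for $x=0$ and for $x=y$. If the claim fails, $\Delta$ therefore attains its minimum at a point with $0<x<y$. Put $s=x+y$. Varying this point at fixed $s$ gives $\phi'(x)=\phi'(y)$ and $\phi''(x)+\phi''(y)\leqslant0$. Decreasing $y$ alone gives $\phi'(s)\leqslant\phi'(y)$. In terms of $\ell$,
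\begin{equation}\label{crit}
\int_x^y\ell\,\frac{dt}t=0,\qquad \Big(1-\frac xs\Big)\ell(x)+\frac xs\,\ell(y)\leqslant0,\qquad \int_y^s\ell\,\frac{dt}t\leqslant0 .
\end{equation}
Bounding $\ell$ by its chord in the first relation, we get
\begin{equation}\label{chord}
(1-\vartheta)\ell(x)+\vartheta\,\ell(y)>0,\qquad \vartheta=\frac1{\ln(y/x)}\int_x^y\frac{t^\kappa-x^\kappa}{y^\kappa-x^\kappa}\,\frac{dt}t\in(0,1).
\end{equation}

We claim that $\vartheta\geqslant x/s$. By convexity of $t^3$ the integrand is smaller for $\kappa=3$ than for $\kappa=1$, so we may take $\kappa=3$. The claim then reads
\begin{equation*}
\frac{y^3-x^3}{3\ln(y/x)}\geqslant\frac{xy(x^2+y^2)}{x+y}.
\end{equation*}
With $y/x=e^u$ this is $\sinh2u+\sinh u\geqslant3u\cosh u$. It holds term by term in the Taylor series, because $2^i+1\geqslant3i$ for odd $i$.

Comparing (\ref{chord}) with the second relation in (\ref{crit}) now gives $\ell(y)>\ell(x)$, and then (\ref{chord}) gives $\ell(y)>0$. By convexity $\ell>0$ on $[y,s]$. This contradicts the third relation in (\ref{crit}).
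\end{proof}

Next we verify the hypotheses for $g_q$. Write $q_\pm=(5\pm\sqrt{13})/2$.

\begin{lemma}\label{ts}
For $q>0$ the function $g_q$ is a profile, with $\eta(0)=\min\{q,1\}$ and $m(1)=m_1:=(q-2)(q-3)/6$. Put $\nu=q-1$ and $\sigma=2m+\nu$.

$\mathrm{(a)}$ If $2\leqslant q\leqslant3$, then $m\leqslant0$. Otherwise $m>0$ and $0<Dm\leqslant m(m+\nu)$.

$\mathrm{(b)}$ If $0<q<2$, then $D^2m\leqslant\sigma Dm<Dm$ and $Dm\geqslant\frac25m(m+\nu)$.

$\mathrm{(c)}$ If $3<q\leqslant q_+$, then $D^2m<3Dm$.
\end{lemma}

\begin{proof}
The function $g_q$ is even in $\sqrt{1-x}$, hence analytic at $x=1$. Put $x=1/\cosh^2\theta$ and $\zeta=\sinh^2\theta=1/x-1$. Then $\lambda_\pm=e^{\pm\theta}/(2\cosh\theta)$ and $D=-\frac12\coth\theta\,\frac d{d\theta}=-(1+\zeta)\frac d{d\zeta}$. We find
\begin{equation*}
g_q'=\frac{q}{2^q}\,\frac{\sinh\nu\theta}{\nu\sinh\theta}\cosh^{1-\nu}\theta>0,\qquad \sigma=\nu\coth\nu\theta\,\coth\theta-\frac1\zeta .
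\end{equation*}
Letting $\theta\to\infty$ gives $m(0)=(|\nu|-\nu)/2$, that is, $\eta(0)=\min\{q,1\}$. Differentiating $\sigma$ gives the Riccati equation
\begin{equation}\label{ric}
Dm=m(m+\nu)-\frac32\,\frac{m_1-m}{\zeta}.
\end{equation}
With dots for $\zeta$-derivatives, this equation and its first two derivatives read
\begin{align}
\zeta(1+\zeta)\dot m+\big[\tfrac32+\zeta(m+\nu)\big]m&=\tfrac32m_1,\label{R0}\\
\zeta(1+\zeta)\ddot m+\big[\tfrac52+(2+\sigma)\zeta\big]\dot m&=-m(m+\nu),\label{R1}\\
\zeta(1+\zeta)\dddot m+\big[\tfrac72+(4+\sigma)\zeta\big]\ddot m&=-2(1+\sigma+\zeta\dot m)\dot m .\label{R2}
\end{align}
At $\zeta=0$, (\ref{R0}) gives $m=m_1$.

We use the following sign rule: if $\zeta(1+\zeta)\dot Y+AY>0$ on $[0,\infty)$ and $A>0$ at $\zeta=0$, then $Y>0$. Indeed, $Y$ is positive at $\zeta=0$, and at a first zero we would have $\dot Y>0$, which is impossible.

(a) For $q=2,3$ the function $g_q$ is linear. For $2<q<3$ we have $m_1<0$, and the rule applied to $-m$ in (\ref{R0}) gives $m<0$. For the other $q$ we have $m_1>0$, so $m>0$. Equation (\ref{R0}) can also be written as
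\begin{equation*}
\zeta(1+\zeta)\dot m+\big(\tfrac32+\zeta m\big)(m+\nu)=\tfrac14q(q+1),
\end{equation*}
so $m+\nu>0$. The rule applied to $-\dot m$ in (\ref{R1}) now gives $Dm>0$. Hence $m\leqslant m_1$, and (\ref{ric}) gives $Dm\leqslant m(m+\nu)$.

(b) Here $m_1<1$, so $-\zeta\dot m\leqslant Dm\leqslant m+\nu<\sigma$. The right side of (\ref{R2}) is thus positive, and $\ddot m>0$. Consequently $(m_1-m)/\zeta$ decreases in $\zeta$ and increases in $x$. Applying $D$ to (\ref{ric}) gives $D^2m\leqslant\sigma Dm$, where $\sigma\leqslant2m_1+\nu=(2+\nu^2)/3<1$. In particular $m$ is concave in $x$, so $m_1-m\leqslant(1-x)m'=\zeta Dm$. Inserting this in (\ref{ric}) gives $\frac52Dm\geqslant m(m+\nu)$.

(c) Here $m_1\leqslant1/2$, so $q-1<\sigma\leqslant q$. Put $J=\min\{q,4\}$ and $V=-(1+\zeta)\ddot m-J\dot m$. From (\ref{R2}),
\begin{equation*}
\zeta(1+\zeta)\dot V+\big[\tfrac72+(3-J+\sigma)\zeta\big]V
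=-\dot m\Big[\big(\tfrac72J-2-2\sigma\big)+(J-2)(\sigma+1-J)\zeta-2\zeta(1+\zeta)\dot m\Big].
\end{equation*}
The first term in the last bracket is at least $\min\{\frac32q-2,\,12-2q\}>0$, and the other two are nonnegative. Hence $V>0$, which says that $D^2m<(J-1)Dm\leqslant3Dm$.
\end{proof}

Since $m_1\leqslant1/2$ exactly for $q\in[q_-,q_+]$, we have $m<1/2$ on $(0,1)$ for these $q$. This recovers the range found in \cite{Yuan,Luo}, and (\ref{base}) applies throughout it.

\subsection{Optimal monogamy relations in terms of T$q$E}

Define $\gamma_q=1$ for $2\leqslant q\leqslant3$. For $q\in[q_-,2)\cup(3,q_+]$ define
\begin{equation}\label{gam}
\gamma_q=\frac{\ln2}{\ln\big[g_q(1)/g_q(\frac12)\big]},\qquad\text{where}\quad
\frac{g_q(1)}{g_q(\frac12)}=\frac{1-2^{1-q}}{1-\cos^{2q}\frac\pi8-\sin^{2q}\frac\pi8}.
\end{equation}

\begin{theorem}\label{T1}
Let $q\in[q_-,q_+]$ and $\beta>0$. The inequality
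\begin{equation}\label{mono}
T_q^\beta(\rho_{P|P_0\cdots P_{r-1}})\geqslant\sum_{j=0}^{r-1}T_q^\beta(\rho_{PP_j})
\end{equation}
holds for all GWV states and partitions if and only if $\beta\geqslant\gamma_q$. The same is true for the class of all $(r+1)$-qubit states. Moreover $1\leqslant\gamma_q<2$.
\end{theorem}

\begin{proof}
Let $q\notin[2,3]$. By Lemma \ref{ts} and (\ref{eta}), $\eta$ is strictly decreasing and $1/2<\eta<1$. Therefore
\begin{equation}\label{ratio}
\ln\frac{g_q(x)}{g_q(x/2)}=\int_{x/2}^x\eta\,\frac{dt}t
\end{equation}
is smallest at $x=1$ and lies strictly between $\frac12\ln2$ and $\ln2$. It follows that $1<\gamma_q<2$, and that $g_q^\beta(x)\geqslant2g_q^\beta(x/2)$ for $\beta\geqslant\gamma_q$. Lemma \ref{diag} applies with $\kappa=1$ for $q<2$ and with $\kappa=3$ for $q>3$. So $g_q^\beta$ is superadditive, and (\ref{mono}) follows from (\ref{base}). For $\beta<\gamma_q$, the state (\ref{ext}) with $x_0=x_1=1/2$ violates (\ref{mono}).

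For $2\leqslant q\leqslant3$ the function $g_q$ is convex, so $g_q^\beta$ is superadditive for $\beta\geqslant1$, in agreement with \cite{KimT}. Since $g_q(2x)/g_q(x)\to2$ as $x\to0$, no smaller $\beta$ works.
\end{proof}

\begin{remark}
Formula (\ref{gam}) gives $\gamma_q\approx1.76$, $1.36$, $1.09$, $1.11$ and $1.16$ for $q=q_-$, $1$, $3/2$, $4$ and $q_+$, in place of the exponent $2$ of \cite{Yuan,Luo,Shi,LFW}. The case $q=1$ is Theorem 1 of \cite{Dong}, where the same extremal state, taken from \cite{Oliveira}, is used. The Hamming weight bounds of \cite{LFW} are lower estimates of $(\sum_jT_q^2(\rho_{PP_j}))^{1/2}$. Our bound $(\sum_jT_q^{\gamma_q}(\rho_{PP_j}))^{1/\gamma_q}$ is strictly larger than this quantity as soon as two pairs are entangled, and it needs no ordering condition.
\end{remark}

We now optimize the weighted inequality itself. Let $\omega_H(j)$ be the number of ones in the binary expansion of $j$. For $0<\tau\leqslant1$ put
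\begin{equation}\label{K}
K(\gamma)=\frac{(1+\tau^\gamma)^{\beta/\gamma}-1}{\tau^\beta},\qquad
K_F=\frac{F^\beta(1)-F^\beta(1-\xi)}{F^\beta(\xi)},
\end{equation}
where $\xi\in(0,1/2]$ is the unique solution of $F(\xi)=\tau F(1-\xi)$. Theorem 1 of \cite{LFW}, with $k=\tau^2$, is the inequality below with $K=K(2)$.

\begin{theorem}\label{T2}
Let $q\in[q_-,q_+]$, $\beta\geqslant2$ and $0<\tau\leqslant1$. Consider all GWV states, or all multiqubit states, with $T_q(\rho_{PP_{j+1}})\leqslant\tau\,T_q(\rho_{PP_j})$ for $j=0,\dots,r-2$. The largest $K$ for which they all satisfy
\begin{equation}\label{ham}
T_q^\beta(\rho_{P|P_0\cdots P_{r-1}})\geqslant\sum_{j=0}^{r-1}K^{\omega_H(j)}\,T_q^\beta(\rho_{PP_j})
\end{equation}
is $K(1)$ if $2\leqslant q\leqslant3$, and $K_{g_q}$ otherwise. In the latter case $K_{g_q}\geqslant K(\gamma_q)>K(2)$, and the first inequality is strict for $\tau<1$.
\end{theorem}

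\begin{proof}
Write $F=g_q$. We first show that (\ref{ham}) is equivalent to the two-term statement
\begin{equation}\label{two}
F^\beta(x+y)\geqslant F^\beta(y)+KF^\beta(x)\qquad\text{whenever }x+y\leqslant1,\ F(x)\leqslant\tau F(y).
\end{equation}
The states (\ref{ext}) show that (\ref{two}) is necessary. For sufficiency we use the dyadic induction of \cite{KimH,LFW} to prove
\begin{equation*}
F\Big(\sum_jx_j\Big)\geqslant L:=\Big(\sum_jK^{\omega_H(j)}F^\beta(x_j)\Big)^{1/\beta}.
\end{equation*}
Pad the list $(x_j)$ with zeros until its length is a power of two. Length one is trivial. Otherwise let $L_0$ and $L_1$ be the values of $L$ for the two halves, each indexed from $0$. Then $L^\beta=L_0^\beta+KL_1^\beta$, and termwise comparison gives $L_1\leqslant\tau L_0$. By induction $F^{-1}(L_0)+F^{-1}(L_1)\leqslant\sum_jx_j$. Applying (\ref{two}) to $y=F^{-1}(L_0)$ and $x=F^{-1}(L_1)$ completes the step.

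For $t\geqslant1$ the function $[(1+u)^t-1]/u^t$ is nonincreasing on $(0,1]$ \cite{Yang}. Together with the superadditivity of $F^{\gamma_q}$, this proves (\ref{two}) for $K=K(\gamma_q)$. If $2\leqslant q\leqslant3$, then $F(x)/x$ has a positive limit at $0$. Letting $x,y\to0$ with $F(x)=\tau F(y)$ shows that $K(1)$ is optimal.

Now let $q\notin[2,3]$. The point $(x,y)=(\xi,1-\xi)$ shows that $K\leqslant K_F$ is necessary. Conversely, take $x,y$ as in (\ref{two}) with $x>0$, and put $s=x+y$. Define $x',y'$ by
\begin{equation*}
\frac{F(x')}{F(1)}=\frac{F(x)}{F(s)},\qquad \frac{F(y')}{F(1)}=\frac{F(y)}{F(s)} .
\end{equation*}
Since $\eta$ decreases, $F(x)/F(s)\leqslant F(x/s)/F(1)$, and likewise for $y$. Thus $x'+y'\leqslant1$. It follows that $F(x')\leqslant\tau F(1-x')$, that is, $x'\leqslant\xi$.

The function $F^\beta$ is convex, because $(\beta-1)\eta\geqslant1/2\geqslant m$. Hence $t\mapsto F^\beta(1-t)+K_FF^\beta(t)$ is convex, and it equals $F^\beta(1)$ at $t=0$ and at $t=\xi$. Therefore $F^\beta(y')+K_FF^\beta(x')\leqslant F^\beta(1)$, which is (\ref{two}) with $K=K_F$.

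Finally, $F(1)/F(1-\xi)\geqslant(1+\tau^{\gamma_q})^{1/\gamma_q}$, strictly for $\tau<1$ by Lemma \ref{diag}(b). This compares $K_F$ with $K(\gamma_q)$. The function $K(\gamma)$ is strictly decreasing, so $K(\gamma_q)>K(2)$.
\end{proof}

\begin{example}
Take $\frac1{\sqrt2}\ket{100}+\frac1{\sqrt3}\ket{010}+\frac1{\sqrt6}\ket{001}$ and $q=4$. Then $g_4(x)=x(8-x)/24$ and $\gamma_4=\ln2/\ln(28/15)$. In units of $1/216$, the two pairs have T$q$E $44$ and $23$, and $T_4(\rho_{P|P_0P_1})=63$. The bounds of \cite{Shi,LFW} give at most $\sqrt{44^2+23^2}\approx49.6$, while Theorem \ref{T1} gives about $62.9$. For $\beta=2$ and $\tau=23/44$, Theorem \ref{T2} replaces the coefficient $K(2)=1$ by $2033/529\approx3.84$ and holds with equality.
\end{example}

\subsection{Optimal polygamy relations in terms of T$q$EoA}

We begin by describing all decompositions of (\ref{rho}). Call a finitely valued complex random variable $Z$ \emph{admissible for $b$} if $\langle Z\rangle=\sqrt v$ and $\langle|Z|^2\rangle\leqslant1-a-b$, where $\langle\cdot\rangle$ is the expectation.

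\begin{lemma}\label{dec}
For every profile $F$ and $ab>0$,
\begin{equation}\label{var}
\cE^a(\rho_{P|Q})=\max_{Z}\big\langle S\,F(4ab/S^2)\big\rangle,\qquad S=a+b+|Z|^2,
\end{equation}
where $Z$ is admissible for $b$. Suppose that $m<1/2$ on $(0,1)$. Then $\cE^a(\rho_{P|Q})>\cE(\rho_{P|Q})$ whenever $a+b+v<1$, and for $v=0$,
\begin{equation}\label{closed}
\cE^a(\rho_{P|Q})=(a+b)\,F\Big(\frac{4ab}{(a+b)^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Every unnormalized vector in a decomposition of (\ref{rho}) lies in the span of $\ket u$ and $\ket{00}$. Up to a phase it is either $\sqrt{p_i}(\ket u+z_i\ket{00})$ or a multiple of $\ket{00}$. Comparing coefficients, the possible $(p_i,z_i)$ are exactly the distributions of admissible variables. The $i$th state has probability $p_iS_i$ and concurrence $2\sqrt{ab}/S_i$. This proves (\ref{var}). It also shows that every decomposition has average concurrence $2\sqrt{ab}$, as is known from \cite{KimW,Choi}.

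If $m<1/2$, then $F(C^2)$ is strictly convex in $C$, so $S\,F(4ab/S^2)$ is strictly decreasing in $S$. The constant $Z=\sqrt v$ has $S=a+b+v$, and so gives more than $F(4ab)$ when $S<1$. For $v=0$ it has the least possible $S$ and is optimal.
\end{proof}

The identities $T_q^a=T_q$ and $E^a_\alpha=E_\alpha$, quoted in \cite{LFW} from \cite{Shi,Liang}, therefore fail for mixed entangled reductions. For the three-qubit $W$ state and $q=1$, (\ref{closed}) gives the known value of $2/3$ ebits (see, e.g., \cite{JFQ}), whereas the entanglement of formation is about $0.55$ ebits.

\begin{example}
Example 2 of \cite{LFW} has $q=2$, $v=0$, $a=1/2$, $b_0=1/4$ and $b_1=4/25$. Formula (\ref{closed}) becomes $T_2^a=2ab/(a+b)$. The pairwise values are thus $1/3$ and $8/33$, rather than $1/4$ and $4/25$. The value $T_2^a(\rho_{P|P_0P_1})=41/91$ exceeds the upper bound $41/100$ obtained there for $\mu=1$.
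\end{example}

The general polygamy inequality of \cite{Shi,LFW} is nevertheless true. The next theorem proves it for every $q>0$, and raises its exponent for $q<1$.

\begin{theorem}\label{T3}
Let $q>0$ and $\mu>0$. The inequality
\begin{equation}\label{poly}
[T_q^a(\rho_{P|P_0\cdots P_{r-1}})]^\mu\leqslant\sum_{j=0}^{r-1}[T_q^a(\rho_{PP_j})]^\mu
\end{equation}
holds for all GWV states and partitions if and only if $\mu\leqslant\max\{1,1/q\}$.
\end{theorem}

\begin{proof}
Write $F=g_q$. We may assume that $a>0$ and that all $b_j>0$. Put $t_j=b_j/b$. Since $\sum_jt_j=1$, sufficiency follows from
\begin{equation}\label{share}
\cE^a(\rho_{PP_j})\geqslant t_j^{\min\{q,1\}}\,\cE^a(\rho_{P|Q}).
\end{equation}
To prove this, let $Z$ be optimal in (\ref{var}) and put $X=4ab/S^2$. Define
\begin{equation*}
Z_j=Z\pm i\sqrt{b-b_j}\;Z/|Z|,
\end{equation*}
with an independent fair sign, and with $Z/|Z|=1$ when $Z=0$. Then $\langle Z_j\rangle=\sqrt v$ and $a+b_j+|Z_j|^2=S$. So $Z_j$ is admissible for $b_j$, and for every profile
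\begin{equation}\label{noise}
\cE^a(\rho_{PP_j})\geqslant\langle S\,F(t_jX)\rangle .
\end{equation}
If $q\leqslant1$, then $\eta\leqslant\eta(0)=q$. Hence $F(t_jX)\geqslant t_j^qF(X)$, and (\ref{share}) follows.

If $q>1$, we use $Z$ itself, which is also admissible for $b_j$. The marginal on $P$ of the vector $\ket u+z\ket{00}$ is
\begin{equation*}
M=\begin{pmatrix}b+|z|^2&\sqrt a\,z\\ \sqrt a\,\bar z&a\end{pmatrix},
\end{equation*}
which is affine in $b$. The quantity $S\,F(4ab/S^2)$ is $\mathrm{tr}M$ times the entropy of $M/\mathrm{tr}M$. As the Tsallis entropy is concave, this is a concave function of $M$, and hence of $b$ at fixed $a$ and $z$. It vanishes at $b=0$, so its value at $b_j$ is at least $t_j$ times its value at $b$. Averaging over $Z$ gives (\ref{share}).

For necessity take $v=0$, $b_0=b_1=\varepsilon$ and $a=1-2\varepsilon$, so that $\cE^a(\rho_{P|Q})=F(8a\varepsilon)$. For either pair, every admissible variable has $S\geqslant1-\varepsilon$ and $\langle S\rangle\leqslant1$. Thus $\cE^a(\rho_{PP_j})\leqslant F(4a\varepsilon/(1-\varepsilon)^2)$. As $\varepsilon\to0$, the ratio of these two values of $F$ tends to $2^{\eta(0)}$. So (\ref{poly}) forces $\mu\,\eta(0)\leqslant1$.
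\end{proof}

Although the exponent cannot be raised further, the inequality can be strengthened.

\begin{theorem}\label{T4}
For $q\in(0,2)\cup(3,\infty)$, every GWV state satisfies
\begin{equation}\label{nl}
g_q^{-1}\big(T_q^a(\rho_{P|P_0\cdots P_{r-1}})\big)\leqslant\sum_{j=0}^{r-1}g_q^{-1}\big(T_q^a(\rho_{PP_j})\big).
\end{equation}
\end{theorem}

\begin{proof}
Keep the notation of the last proof, and let $\Psi_j(y)=F(t_jF^{-1}(y))$. At $y=F(x)$ its derivative is $t_jF'(t_jx)/F'(x)$. Applying $D$ to the logarithm of this expression gives $m(x)-m(t_jx)\geqslant0$. Thus $\Psi_j$ is convex, and $\Psi_j(0)=0$. Since $\langle S\rangle\leqslant1$, Jensen's inequality and (\ref{noise}) give
\begin{equation*}
\cE^a(\rho_{PP_j})\geqslant\langle S\,\Psi_j(F(X))\rangle\geqslant\Psi_j\big(\cE^a(\rho_{P|Q})\big).
\end{equation*}
Apply $F^{-1}$ and sum over $j$.
\end{proof}

\begin{remark}
For these $q$ and $\mu=\max\{1,1/q\}$ we have $\mu\eta<1$, so $g_q^\mu$ is strictly subadditive. The upper bound from (\ref{nl}) is therefore strictly below that from (\ref{poly}) whenever two pairs are entangled. It is then also strictly below the Hamming weight bound of \cite{LFW}, which is an upper estimate of $\sum_jT_q^a(\rho_{PP_j})$.
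\end{remark}

\section{Optimal monogamy and polygamy relations based on R$\alpha$E and R$\alpha$EoA for GWV states}

The R$\alpha$E $E_\alpha$ and the R$\alpha$EoA $E^a_\alpha$ are the quantities $\cE$ and $\cE^a$ associated with
\begin{equation}
f_\alpha(x)=\frac{\ln(\lambda_+^\alpha+\lambda_-^\alpha)}{1-\alpha},\qquad f_1=g_1 .
\end{equation}
The base of the logarithm does not affect the theorems. In this section $m$, $\nu$ and $\sigma$ refer to $g_q$ with $q=\alpha$, while $\tilde m$ and $\tilde\eta$ refer to $f_\alpha$. We put
\begin{equation*}
\alpha_0=\frac{\sqrt7-1}2,\qquad \alpha_1=\frac3{2\ln2}-1\approx1.164 .
\end{equation*}

\begin{lemma}\label{re}
For $\alpha>0$ the function $f_\alpha$ is a profile, with $\tilde\eta(0)=\min\{\alpha,1\}$.

$\mathrm{(a)}$ If $\alpha\leqslant1$, then $\tilde m$ is positive and strictly increasing. If $\alpha\geqslant2$, then $\tilde m\leqslant0$. If $\alpha\geqslant\alpha_0$, then $\tilde m<1/2$ on $(0,1)$.

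$\mathrm{(b)}$ If $0<\alpha<2$, then $\tilde m''<0$ and $\tilde\eta+\tilde m>0$. Hence Lemma \ref{diag} applies with $\kappa=1$.
\end{lemma}

\begin{proof}
From $f_\alpha'=g_\alpha'/(\lambda_+^\alpha+\lambda_-^\alpha)$ we get
\begin{equation}\label{w}
\tilde m=m-w,\qquad w=\nu xf_\alpha'=\frac\alpha2\Big(\frac{\tanh\alpha\theta}{\tanh\theta}-1\Big),\qquad Dw=w(1-\tilde m).
\end{equation}
By concavity of $\tanh$ on $[0,\infty)$, $w$ lies between $0$ and its value $\alpha\nu/2$ at $x=1$. Also $w\to0$ as $x\to0$. Hence $\tilde m(0)=m(0)$ and $\tilde m(1)=1-(\alpha+\alpha^2)/3$. The case $\alpha=1$ is contained in Lemma \ref{ts}.

Let $\alpha<1$. Then $0<\tilde m\leqslant\tilde m(1)<1$, so $-w'=|\nu|f_\alpha'(1-\tilde m)>0$ and $\tilde m$ is strictly increasing. Both $f_\alpha'$ and $1-\tilde m$ are positive and decreasing, so $-w$ is concave and $\tilde m''\leqslant m''<0$. Finally $\tilde m(1)\leqslant1/2$ for $\alpha\geqslant\alpha_0$.

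Let $\alpha\geqslant2$. Then
\begin{equation*}
\frac1{f_\alpha'}=\frac{2\nu}\alpha\Big(\frac{\tanh\theta}{\tanh\nu\theta}+\tanh^2\theta\Big)
\end{equation*}
increases with $\theta$, because $\sinh2\nu\theta\geqslant\nu\sinh2\theta$. So $f_\alpha$ is convex.

Let $1<\alpha<2$. Here $0<w<\nu$ and $m\leqslant m_1<(1-\nu)/3$. With Lemma \ref{ts} this gives
\begin{equation}\label{facts}
1-\sigma>m,\qquad 3m+w<1,\qquad \tfrac25m(m+\nu)\leqslant Dm<m .
\end{equation}
In particular $\tilde m<1/3$. Since $\nu f_\alpha<1$, we have $\tilde\eta=w/(\nu f_\alpha)>w$, so $\tilde\eta+\tilde m>0$. It remains to prove concavity. From (\ref{w}),
\begin{equation*}
x^2w''=w\big[(2w-m)(1-m+w)-Dm\big],
\end{equation*}
while $-x^2m''\geqslant(1-\sigma)Dm$ by Lemma \ref{ts}(b). Therefore
\begin{equation*}
-x^2\tilde m''\geqslant H:=(1-\sigma-w)Dm+w(2w-m)(1-m+w).
\end{equation*}

If $w\geqslant m$, the second term is at least $wm\geqslant wDm$, so $H>0$. If $m/2\leqslant w<m$, the first term is positive and the second is nonnegative.

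If $w=tm$ with $0<t<1/2$, the numbers $1-\sigma-w$ and $m+\nu$ are both at least $m-w$, and their sum is $1-m-w$. Their product is thus at least $(m-w)(1-2m)$. By (\ref{facts}), $1-2m\geqslant\frac12(1-m+w)$. Using the lower bound on $Dm$, we obtain
\begin{equation*}
H\geqslant(1-m+w)\Big[\tfrac15m(m-w)-w(m-2w)\Big]=\tfrac15m^2(1-m+w)(1-6t+10t^2)>0 .\qedhere
\end{equation*}
\end{proof}

\subsection{Optimal monogamy relations in terms of R$\alpha$E}

In contrast to the Tsallis case, $\tilde\eta$ need not be monotone, so the extremal state need not have $x_0+x_1=1$. Its two pairs are still equally entangled.

\begin{theorem}\label{T5}
Let $\alpha\geqslant\alpha_0$ and $\beta>0$. The inequality
\begin{equation}
E_\alpha^\beta(\rho_{P|P_0\cdots P_{r-1}})\geqslant\sum_{j=0}^{r-1}E_\alpha^\beta(\rho_{PP_j})
\end{equation}
holds for all GWV states and partitions, or for all $(r+1)$-qubit states, if and only if
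\begin{equation}\label{gr}
\beta\geqslant\tilde\gamma_\alpha:=\sup_{0<x\leqslant1}\frac{\ln2}{\ln[f_\alpha(x)/f_\alpha(x/2)]} .
\end{equation}
The supremum is located as follows.

$\mathrm{(a)}$ For $\alpha_0\leqslant\alpha\leqslant\alpha_1$ it is attained at $x=1$, and $1<\tilde\gamma_\alpha<2$.

$\mathrm{(b)}$ For $\alpha_1<\alpha<2$ the equation $\tilde\eta(x)=\tilde\eta(x/2)$ has at most one root in $(0,1]$. The supremum is attained at this root, or at $x=1$ if there is none. Moreover $1<\tilde\gamma_\alpha\leqslant\gamma_\alpha$, with $\gamma_\alpha$ given by (\ref{gam}).

$\mathrm{(c)}$ For $\alpha\geqslant2$ it equals $1$.
\end{theorem}

\begin{proof}
The states (\ref{ext}) with $x_0=x_1$ show that (\ref{gr}) is necessary. The ratio $R(x)=f_\alpha(x)/f_\alpha(x/2)$ tends to $2^{\min\{\alpha,1\}}$ as $x\to0$, so $\tilde\gamma_\alpha\geqslant1$. For $\alpha<2$, sufficiency now follows from Lemmas \ref{diag} and \ref{re} and from (\ref{base}). For $\alpha\geqslant2$, convexity of $f_\alpha$ gives both sufficiency and (c), in agreement with \cite{KimR}.

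For $\alpha<2$ the function $\tilde\eta$ is strictly convex. By (\ref{eta}) it is strictly decreasing on $(0,1]$ as soon as $\tilde\eta(1)+\tilde m(1)\geqslant1$. Since $\tilde\eta(1)=\alpha/(2\ln2)$, this condition is $\alpha\leqslant\alpha_1$. Then (a) follows as in (\ref{ratio}).

For (b), note that $D\ln R=\tilde\eta(x)-\tilde\eta(x/2)$. This has the sign of the slope of a chord of $\tilde\eta$, and that slope strictly increases with $x$. The expansion
\begin{equation*}
\nu f_\alpha(x)=\alpha x/4-(x/4)^\alpha+O(x^2)
\end{equation*}
shows that $R<2$ near $0$, while $R\to2$ at $0$. So $R$ decreases up to the root, if there is one, and increases afterwards. This locates the supremum and gives $\tilde\gamma_\alpha>1$. Finally, $f_\alpha=-\nu^{-1}\ln(1-\nu g_\alpha)$ is a convex function of $g_\alpha$ vanishing at $0$. Hence $R(x)\geqslant g_\alpha(x)/g_\alpha(x/2)$, and $\tilde\gamma_\alpha\leqslant\gamma_\alpha$.
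\end{proof}

For instance, $\tilde\gamma_{\alpha_0}\approx1.63$ and $1<\tilde\gamma_{3/2}<1.1$, in place of the exponent $2$ of \cite{Song,Liang,LFW}.

\begin{theorem}\label{T6}
Let $\alpha\geqslant\alpha_0$, $\beta\geqslant2$ and $0<\tau\leqslant1$. Every GWV or multiqubit state with $E_\alpha(\rho_{PP_{j+1}})\leqslant\tau E_\alpha(\rho_{PP_j})$ for $j=0,\dots,r-2$ satisfies
\begin{equation}
E_\alpha^\beta(\rho_{P|P_0\cdots P_{r-1}})\geqslant\sum_{j=0}^{r-1}K^{\omega_H(j)}E_\alpha^\beta(\rho_{PP_j})
\end{equation}
with $K=K(\tilde\gamma_\alpha)>K(2)$. The largest possible $K$ is $K_{f_\alpha}$ for $\alpha\leqslant\alpha_1$, and $K(1)$ for $\alpha\geqslant2$.
\end{theorem}

\begin{proof}
We apply the proof of Theorem \ref{T2} to $F=f_\alpha$. The coefficient $K(\gamma)$ required only the superadditivity of $F^\gamma$. The coefficient $K_F$ required that $\tilde\eta$ decreases and that $\tilde m\leqslant1/2$, which holds for $\alpha_0\leqslant\alpha\leqslant\alpha_1$. The optimality of $K(1)$ required a positive limit of $F(x)/x$ at $0$, which here is $\alpha/(4\nu)$.
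\end{proof}

\begin{remark}
The unified-$(q,s)$ entanglement of \cite{Li,Shen} has the profile $U=[1-(\lambda_+^q+\lambda_-^q)^s]/(s\nu)$. Let $0<s<1$ and $0<q<2$. Then $m_U=sm+(1-s)\tilde m$ has a negative second derivative. The condition $\eta_U+m_U\geqslant0$ is clear for $q\leqslant1$. For $q>1$ it follows from $\eta_U\geqslant sw/(2^s-1)\geqslant w$. So Lemma \ref{diag} applies, and whenever $m_U\leqslant1/2$ the optimal monogamy exponent is (\ref{gr}) with $U$ in place of $f_\alpha$.
\end{remark}

\subsection{Optimal polygamy relations in terms of R$\alpha$EoA}

In \cite{Liang,LFW} polygamy is stated for $\mu\leqslant1$ and $\alpha_0\leqslant\alpha\leqslant(\sqrt{13}-1)/2$. We obtain the exact range of $\alpha$ in which $\mu=1$ is allowed, together with the best exponent there.

\begin{theorem}\label{T7}
Let $0<\alpha\leqslant2$ and $\mu>0$. The inequality
\begin{equation}\label{polyR}
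[E_\alpha^a(\rho_{P|P_0\cdots P_{r-1}})]^\mu\leqslant\sum_{j=0}^{r-1}[E_\alpha^a(\rho_{PP_j})]^\mu
\end{equation}
holds for all GWV states and partitions if and only if $\mu\leqslant\max\{1,1/\alpha\}$. For $\alpha\leqslant1$, the stronger relation (\ref{nl}) holds with $f_\alpha$ and $E_\alpha^a$ in place of $g_q$ and $T_q^a$. For every $\alpha>2$, (\ref{polyR}) fails at $\mu=1$ for some $W$-class state.
\end{theorem}

\begin{proof}
For $\alpha\leqslant1$ the function $\tilde m$ increases and $\tilde\eta\leqslant\alpha$, so the proofs of Theorems \ref{T3} and \ref{T4} apply unchanged.

For $1<\alpha\leqslant2$ the binary R\'enyi entropy $h(\lambda)=f_\alpha(4\lambda(1-\lambda))$ is concave \cite{BR}. The R\'enyi entropy of a qubit is then a concave decreasing function of the length of the Bloch vector, and hence a concave function of the state. This is all that the case $q>1$ of Theorem \ref{T3} requires. The necessity argument uses only the value of $\tilde\eta(0)$.

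For $\alpha>2$ we have $h(\lambda)=\frac\alpha\nu(\lambda+\frac12\lambda^2)+o(\lambda^2)$. Take $v=0$, $b_0=b_1=\varepsilon$ and $a=1-2\varepsilon$. By (\ref{closed}),
\begin{equation*}
E^a_\alpha(\rho_{P|P_0P_1})-E^a_\alpha(\rho_{PP_0})-E^a_\alpha(\rho_{PP_1})
=h(2\varepsilon)-2(1-\varepsilon)\,h\Big(\frac\varepsilon{1-\varepsilon}\Big)=\frac\alpha\nu\,\varepsilon^2+o(\varepsilon^2),
\end{equation*}
which is positive for small $\varepsilon$.
\end{proof}

\section{Conclusion}

We have found the smallest monogamy exponents of T$q$E and R$\alpha$E, for GWV states and for multiqubit states, throughout the ranges $q_-\leqslant q\leqslant q_+$ and $\alpha\geqslant\alpha_0$. In each case the exponent is fixed by three-qubit $W$-class states with two equally entangled pairs. We have also found the best Hamming weight coefficient for T$q$E, and the largest polygamy exponents of GWV states for all $q>0$ and $0<\alpha\leqslant2$. Weighted relations that take an exponent as input, such as those of \cite{Cao}, can now be used with the optimal one.

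Three questions are not settled here: the monogamy exponents outside the above ranges, the best R\'enyi coefficient for $\alpha_1<\alpha<2$ and $\tau<1$, and the polygamy exponent for $\alpha>2$.

\end{document}
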